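\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\met}{\mathrm{met}}
\newcommand{\cb}{\mathrm{cb}}

\title{Thompson's group $F$ is exponentially far from\\ weakly amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Let $(X_n)$ be a random walk on Thompson's group $F$ whose steps range over
a finite set generating $F$ as a semigroup. We show that there are
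$C<\infty$ and $\rho<1$ such that
$\mathbb E|\varphi(X_n)|^p\le C\rho^n\|\varphi\|^p$
for all $1\le p<\infty$ and all $\varphi\in\ell^p(F)$, where $\|\varphi\|$
is the norm of $\varphi$ as a Fourier multiplier. Complete boundedness is
not required, and the order of decay is optimal in both $n$ and $p$.
The same estimate holds for $T$ and $V$. It strengthens Fujiwara's theorem
that $F$ is not weakly amenable.
\end{abstract}

\section{Introduction}
\subsection{Thompson's groups and multipliers}

For a finite binary word $w$, the \emph{cone} $[w]$ is the set of sequences
in $\{0,1\}^{\mathbb N}$ that begin with $w$. Its \emph{depth} is the length
of $w$. Its \emph{parent} is obtained by deleting the last letter of $w$.
A homeomorphism $g$ of $\{0,1\}^{\mathbb N}$ is \emph{linear} on $[w]$ if
there is a word $v$ with $g(wx)=vx$ for all $x$.
Thompson's group $V$ consists of the homeomorphisms that are linear on all
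sufficiently deep cones. Its subgroups $F$ and $T$ preserve the
lexicographic order and the associated cyclic order, respectively.
Binary expansion identifies $F$ with the usual group of dyadic piecewise
linear homeomorphisms of $[0,1]$; see \cite{CFP}.

Let $L(g)$ be the number of cones on which $g\in V$ is not linear.
This is the number of carets in either tree of the reduced diagram of $g$,
so $L(g^{-1})=L(g)$.

Let $G$ be a countable group with identity $e$ and left regular
representation $\lambda$. For $\varphi:G\to\C$, let
$\|\varphi\|_M\in[0,\infty]$ be the norm of the map
$\lambda(g)\mapsto\varphi(g)\lambda(g)$ on $C_r^*(G)$.
The completely bounded norm of this map is
\[
\|\varphi\|_{\cb}
=\inf\Bigl\{\sup_x\|\xi(x)\|\,\sup_y\|\eta(y)\| :
\varphi(y^{-1}x)=\langle\xi(x),\eta(y)\rangle\Bigr\},
\]
where $\xi$ and $\eta$ are maps from $G$ to a Hilbert space
\cite[Appendix~D]{BO}. The group $G$ is \emph{weakly amenable} if the
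constant function $1$ is a pointwise limit of finitely supported functions
that are uniformly bounded in $\|\cdot\|_{\cb}$.

After OpenAI \cite{OpenAI} showed that $F$ is nonamenable, Fujiwara obtained
the following.

\begin{theorem}[Fujiwara, {\cite[Theorem~1.2]{Fu}}]\label{thm:fu}
The group $F$ is not weakly amenable.
\end{theorem}

We prove that finitely supported multipliers satisfy an analogue of
Kesten's estimate \cite{Ke1} for return probabilities.
Let $F\le G\le V$. Call a probability measure $\mu$ on $G$
\emph{admissible} if its support generates $G$ as a semigroup and
\begin{equation}\label{eq:moment}
\sum_{g\in G}\mu(g)\exp(\varepsilon L(g))<\infty
\quad\text{for some }\varepsilon>0.
\end{equation}
Condition \eqref{eq:moment} holds whenever $\mu$ has finite support.
We write $\mu^n$ for the $n$th convolution power.

\begin{theorem}\label{thm:main}
Let $F\le G\le V$, and let $\mu$ be an admissible measure on $G$.
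There are $C<\infty$ and $\rho<1$ such that
\[
\sum_{g\in G}|\varphi(g)|^p\,\mu^n(g)\le C\rho^n\,\|\varphi\|_M^p
\]
for every $n\ge0$, every $p\in[1,\infty)$ and every $\varphi\in\ell^p(G)$.
\end{theorem}

The right side involves neither the support of $\varphi$ nor its
$\ell^p$-norm. If finitely supported functions with norms at most $K$
converged pointwise to $1$, we would get $1\le C\rho^nK$ for all $n$.
Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:fu}.
It does so for the norm $\|\cdot\|_M$, which on a nonamenable group admits
strictly more multipliers than $\|\cdot\|_{\cb}$ does \cite{Mult}.

The theorem determines the order of magnitude of the failure of weak
amenability. Let $B_n$ be the ball of radius $n$ in a finitely generated
group. For either of the two norms, put
\begin{align*}
\Lambda(n)&=\inf\{\|\varphi\|:\varphi\text{ is finitely supported and }
|\varphi|\ge1\text{ on }B_n\},\\
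\Lambda_p(n)&=\inf\{\|\varphi\|:\varphi\in\ell^p\text{ and }
|\varphi|\ge1\text{ on }B_n\}.
\end{align*}
For a weakly amenable group, $\Lambda(n)$ is bounded.

\begin{corollary}\label{cor:growth}
For every finitely generated group containing a copy of $F$, there are
$c_1,c_2,n_0>0$ such that
\[
c_1n\le\log\Lambda(n)\le c_2n\qquad(n\ge n_0).
\]
For $F$ itself, the constants can be chosen so that also
\[
c_1n/p\le\log\Lambda_p(n)\le c_2n/p\qquad(n\ge n_0,\ 1\le p<\infty).
\]
\end{corollary}

In particular, the order of decay in Theorem~\ref{thm:main} cannot be
improved for $F$, in either $n$ or $p$.
The next corollary rules out almost harmonic approximations of $1$, with no
assumption that their norms are bounded.

\begin{corollary}\label{cor:harmonic}
Let $G$ and $\mu$ be as in Theorem~\ref{thm:main}, and put
$T_\mu\varphi(g)=\sum_s\varphi(gs)\mu(s)$. There is $C<\infty$ such that
$\|\varphi\|_\infty\le C\|\varphi-T_\mu\varphi\|_M$
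for every $\varphi\in\ell^2(G)$.
\end{corollary}

Without \eqref{eq:moment}, we obtain Theorem~\ref{thm:main} with $C\rho^n$
replaced by a sequence tending to $0$; see the end of
Section~\ref{sec:decay}. We do not know whether the rate is still
exponential in that case. Our results do not decide whether $F$ is exact.

\subsection{Testing multipliers on metabelian subgroups}

For $a\in\ell^1(G)$ and bounded $\varphi$, write
$\varphi(a)=\sum_g a(g)\varphi(g)$. We use the same notation for finitely
supported $a$ and arbitrary $\varphi$. Define
\[
\|\varphi\|_{\met}=\sup\bigl\{|\varphi(ga)| : g\in G,\
B\le G\text{ metabelian},\ a\in\C B,\ \|\lambda(a)\|\le1\bigr\}.
\]
We shall prove Theorem~\ref{thm:main} with this smaller norm in place of
$\|\varphi\|_M$.

\begin{lemma}\label{lem:norm}
We have
$\|\varphi\|_\infty\le\|\varphi\|_{\met}\le\|\varphi\|_M
\le\|\varphi\|_{\cb}\le\|\varphi\|_2$.
The norm $\|\cdot\|_{\met}$ is submultiplicative for pointwise products.
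It is unchanged by complex conjugation and by left and right translations,
and it does not increase on restriction to a subgroup.
\end{lemma}

\begin{proof}
A metabelian group $B$ is amenable, so $C_r^*(B)=C^*(B)$
\cite[Theorem~2.6.8]{BO}. Hence the norm of the functional
$a\mapsto\varphi(ga)$ on $C_r^*(B)$ is the least value of $\|\xi\|\|\eta\|$
over all expressions
\begin{equation}\label{eq:coefficient}
\varphi(gb)=\langle\pi(b)\xi,\eta\rangle\qquad(b\in B)
\end{equation}
with $\pi$ a unitary representation of $B$. Tensor products and conjugate
representations give the assertions on products and conjugation.
Translation invariance follows from $gah=gh(h^{-1}ah)$.
The assertion on restrictions is immediate.

For the first inequality, take $B$ trivial. For the second, put
$a'(b)=\varphi(gb)a(b)$. The trivial representation of $B$ is contractive
on $C_r^*(B)$, so
\[
|\varphi(ga)|=\Bigl|\sum_b a'(b)\Bigr|\le\|\lambda(ga')\|
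\le\|\varphi\|_M\|\lambda(a)\|.
\]
The third inequality is clear. The last follows from
$\varphi(y^{-1}x)=\langle\lambda(x)\delta_e,\lambda(y)\overline\varphi\rangle$.
\end{proof}

Now define a seminorm on $\ell^1(G)$ by
\[
N_G(a)=\sup\{|\varphi(a)|:\varphi\text{ is finitely supported and }
\|\varphi\|_{\met}\le1\}.
\]
It satisfies
\begin{equation}\label{eq:N}
\|\lambda(a)\|\le N_G(a)\le\|a\|_1,\qquad N_G(gah)=N_G(a).
\end{equation}
For the lower bound, take $\varphi=\langle\lambda(\cdot)\xi,\eta\rangle$
with $\xi,\eta$ finitely supported unit vectors.
Also $N_G(a)\le N_H(a)$ if $a$ is supported on a subgroup $H$.
We write $F'$ for the commutator subgroup of $F$.

\begin{proposition}\label{prop:gap}
There is a nonempty finite set $E\subseteq F'\setminus\{e\}$ such that
$N_F(\nu)<1$ for every probability measure $\nu$ with support $E$.
\end{proposition}

\begin{proposition}\label{prop:product}
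Let $H_1,\dots,H_t$ be subgroups of $G$ that commute with one another, and
let $a_i\in\C H_i$. Then $N_G(a_1\cdots a_t)\le\prod_i N_{H_i}(a_i)$.
\end{proposition}

Both propositions are proved in Section~\ref{sec:gap}.
The first rests on Fujiwara's embedding of a wreath product in $F$ and on
the form of nonamenability proved by Kim and Lodha \cite{KL}.
Its proof adapts the obstruction of Ozawa and Popa \cite{OP} for wreath
products; see also \cite{Oz}. The second is modelled on the
multiplicativity of the Cowling--Haagerup constant \cite{CH}.
Testing ordinary multipliers on amenable subgroups or their cosets is an
established method; see \cite{Ha,SL}.

\subsection{Commuting factors in a random word}

The two propositions give exponential decay for specially chosen product
measures. The main step is to obtain it for a given random walk.

\begin{proposition}\label{prop:decay}
Let $F\le G\le V$, and let $\mu$ be admissible. There are $C_0\ge1$ and
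$\rho_0<1$ such that $N_G(\mu^n)\le C_0\rho_0^n$ for every $n\ge0$.
\end{proposition}

We prove this in Section~\ref{sec:decay}. We show that, outside an event of
exponentially small probability, a random word contains linearly many
subwords that can be resampled independently inside commuting copies of $F$.
The counting argument follows the idea of Kesten's pattern theorem for
self-avoiding walks \cite{Ke2}. Commuting subgroups of $F$ are also used,
in a different way, by Jiang and Wu \cite{JW} to show that the group factor
of $F$ contains no free group factor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:linear}
|\psi(\mu^n)|\le C_0\rho_0^n\|\psi\|_{\met}
\end{equation}
for finitely supported $\psi$. Since $\|\cdot\|_{\met}\le\|\cdot\|_2$, this
extends to all $\psi\in\ell^2(G)$.

Let $p\ge2$ and $\varphi\in\ell^p(G)$. Put $j=\lfloor p/2\rfloor$, so that
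$2j\le p\le4j$. Then $\psi=(\varphi\overline\varphi)^j$ lies in $\ell^2(G)$.
By \eqref{eq:linear} and Lemma~\ref{lem:norm},
\[
\sum_g|\varphi(g)|^p\mu^n(g)\le\|\varphi\|_\infty^{p-2j}\,\psi(\mu^n)
\le C_0\rho_0^n\|\varphi\|_{\met}^p.
\]
For $1\le p<2$, the case $p=2$ and Jensen's inequality give the bound
$C_0\rho_0^{n/2}\|\varphi\|_{\met}^p$.
Take $C=C_0$ and $\rho=\rho_0^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $\mu$ be uniform on a finite symmetric generating set of $F$.
If these generators have length at most $r$ in the ambient group, then
$\mu^{\lfloor n/r\rfloor}$ is supported in $B_n$.
Suppose $\varphi\in\ell^p$ and $|\varphi|\ge1$ on $B_n$.
Applying the estimate just proved to $\varphi|_F$ gives
$1\le C\rho^{\lfloor n/r\rfloor}\|\varphi\|_{\met}^p$.
Both lower bounds follow.

The upper bound for $\Lambda(n)$ follows from
$\|1_{B_n}\|_{\cb}\le|B_n|^{1/2}$.
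For $\Lambda_p(n)$ we use Farley's construction \cite{Fa}.
Let $\mathcal S$ be the set of maps $x\mapsto wx$, where $w$ is a finite
binary word. Letting $F$ act on maps by composition, we have
$2L(g^{-1}h)=|g\mathcal S\mathbin\triangle h\mathcal S|$.
Hence $L$ is subadditive and conditionally negative definite.
By Schoenberg's theorem, $\exp(-3L/p)$ is positive definite, so its
completely bounded norm is $1$. It lies in $\ell^p(F)$, because at most
$16^j$ elements of $F$ have $L(g)=j$, and $16<\exp(3)$.
If $L\le K$ on the generators, then $\exp(3(Kn-L)/p)$ is at least $1$ on
$B_n$ and has norm $\exp(3Kn/p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
Put $\psi=\varphi-T_\mu\varphi\in\ell^2(G)$.
By \eqref{eq:linear} and translation invariance,
$\|T_\mu^n\psi\|_\infty\le C_0\rho_0^n\|\psi\|_M$ and
$\|T_\mu^n\varphi\|_\infty\to0$.
Therefore $\varphi=\sum_{n\ge0}T_\mu^n\psi$, and we may take
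$C=C_0/(1-\rho_0)$.
\end{proof}

\section{Proofs of Propositions \ref{prop:gap} and \ref{prop:product}}
\label{sec:gap}

Let $D=\Z[1/2]\cap[0,1]$, and let $A=\Z^{(D)}$ be the group of finitely
supported functions $D\to\Z$. The action of $F$ on $D$ induces an action on
$A$. We use the following two results.

\begin{theorem}[Fujiwara, {\cite[Proposition~1.5]{Fu}}]\label{thm:embed}
The group $W=A\rtimes F$ is isomorphic to a subgroup of $F$.
\end{theorem}

\begin{theorem}[Kim--Lodha, {\cite[Section~2]{KL}}]\label{thm:kl}
There is no $F$-invariant mean on the set of finite subsets of $D$ that
gives mass $1$ to $\{P:M\subseteq P\}$ for every finite $M\subseteq D$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We first show that $N_W(u)<1$ for the uniform measure $u$ on some finite
subset of $W$. Suppose not. Let $E_1\subseteq E_2\subseteq\cdots$ be
nonempty finite sets exhausting $W$, with uniform measures $u_n$.
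Choose finitely supported $\varphi_n$ with
\[
\|\varphi_n\|_{\met}\le1,\qquad
\Real\varphi_n(u_n)\ge1-\frac1{n|E_n|}.
\]
Since $|\varphi_n|\le1$, we have $\Real\varphi_n\ge1-1/n$ on $E_n$.
Thus $\varphi_n\to1$ pointwise.

Give the dual group $\widehat A$ its Haar probability measure.
Each $a\in A$ defines a character $\chi_a$ of $\widehat A$, and
$C_r^*(A)=C(\widehat A)$. The trigonometric polynomial
$h_n=\sum_{a\in A}\varphi_n(a)\overline{\chi_a}$ satisfies
$\int\chi_ah_n=\varphi_n(a)$. As $A$ is abelian, $\|h_n\|_1\le1$.

Fix $s\in F$. The group $B=A\rtimes\langle s\rangle$ is metabelian.
By \eqref{eq:coefficient}, we can write
$\varphi_n(b)=\langle\pi_n(b)\xi_n,\eta_n\rangle$ on $B$, with
$\|\xi_n\|,\|\eta_n\|\le1$. Since $\varphi_n(e)\to1$ and
$\varphi_n(s)\to1$, we have
\[
\|\xi_n-\eta_n\|\to0,\qquad\|\pi_n(s)\xi_n-\eta_n\|\to0.
\]
It follows that $\pi_n(s)$ moves both $\xi_n$ and $\eta_n$ by a distance
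tending to $0$. Hence
\[
\sup\{|\varphi_n(sxs^{-1})-\varphi_n(x)|:x\in\C A,\ \|\lambda(x)\|\le1\}\to0.
\]
By duality, $\|s\cdot h_n-h_n\|_1\to0$.

Put $f_n=|h_n|^{1/2}$. Since $\int h_n\to1$, we have $\|f_n\|_2\to1$. Also
\[
\|s\cdot f_n-f_n\|_2^2\le\|s\cdot h_n-h_n\|_1\to0\qquad(s\in F).
\]
The identity $\bigl||h_n|-h_n\bigr|^2=2|h_n|(|h_n|-\Real h_n)$ and the
Cauchy--Schwarz inequality give $\bigl\||h_n|-h_n\bigr\|_1\to0$.
Thus $\int\chi_a|h_n|\to1$, and so $\|\chi_af_n-f_n\|_2\to0$ for every
$a\in A$.

By Plancherel's theorem, the vectors $\widehat{f_n}\in\ell^2(A)$ are
asymptotically invariant under $F$ and under translations by $A$.
An ultrafilter limit of the measures $|\widehat{f_n}|^2$ is therefore a mean
$m$ on $A$ invariant under both actions.

We conclude as in \cite[Section~2]{Fu}. For $x\in D$, the sets
$\{a:a(x)=j\}$, $j\in\Z$, are disjoint translates of one another, so each
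has mean $0$. The image of $m$ under $a\mapsto\supp(a)$ then contradicts
Theorem~\ref{thm:kl}. This proves that $N_W(u)<1$ for some $u$.

The subgroup $F'$ consists of the elements of $F$ that are trivial near $0$
and $1$ \cite[Theorem~4.1]{CFP}. Rescaling to $[1/4,1/2]$ embeds $F$ in
$F'$, so Theorem~\ref{thm:embed} embeds $W$ in $F'$.
We obtain a finite set $E\subseteq F'$ whose uniform measure $u$ has
$N_F(u)<1$. By \eqref{eq:N}, we may translate $E$ within $F'$ so that
$e\notin E$. If $\nu$ has support $E$, then $\nu=cu+(1-c)\nu'$ for some
$c\in(0,1)$ and some probability measure $\nu'$. Hence
$N_F(\nu)\le cN_F(u)+1-c<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
By induction, it suffices to treat $t=2$.
Let $\varphi$ be finitely supported on $G$, with $\|\varphi\|_{\met}\le1$.

For $i=1,2$, consider elements $y_i=h_ib_i$, where $h_i\in H_i$, the element
$b_i$ is finitely supported on a metabelian subgroup of $H_i$, and
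$\|\lambda(b_i)\|\le1$.
Two commuting metabelian subgroups generate a metabelian subgroup, and
$y_1y_2=h_1h_2b_1b_2$. Thus $|\varphi(y_1y_2)|\le1$.

Fix $y_2$. The function $h\mapsto\varphi(hy_2)$ on $H_1$ is finitely
supported, and we have just shown that its norm $\|\cdot\|_{\met}$ is at
most $1$. Hence $|\varphi(a_1y_2)|\le N_{H_1}(a_1)$.
Since $y_2$ was arbitrary, the finitely supported function
$h\mapsto\varphi(a_1h)$ on $H_2$ has norm at most $N_{H_1}(a_1)$.
Therefore $|\varphi(a_1a_2)|\le N_{H_1}(a_1)N_{H_2}(a_2)$.
\end{proof}

\section{Proof of Proposition \ref{prop:decay}}\label{sec:decay}

Let $S=\supp\mu$. A word $\sigma=s_1\cdots s_n\in S^n$ has probability
$\Prob(\sigma)=\prod_i\mu(s_i)$. Put $X_0=e$ and $X_i=s_1\cdots s_i\in G$.
Then $X_n$ has law $\mu^n$. We call an event, depending on $n$,
\emph{negligible} if its probability tends to $0$ exponentially in $n$.
Throughout, $n$ is large.

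Fix $E$ as in Proposition~\ref{prop:gap}, and let $u$ be the uniform
measure on $E$. For $a\in F$ and a binary word $w$, define $a_w\in F$ by
$a_w(wx)=w\,a(x)$ on $[w]$ and by the identity elsewhere.
The map $a\mapsto a_w$ is an injective homomorphism, and it sends $F'$ into
$F'$.

We first show that a typical word offers linearly many places at which
copies of $F$ with disjoint supports can be inserted. We then choose
subwords that represent such insertions. Finally, we show that a typical
word already contains linearly many of them.

\begin{lemma}\label{lem:period}
Every finite subset of $F'$ is contained in $\supp\mu^k$ for some $k\ge1$.
\end{lemma}

\begin{proof}
The lengths of the nonempty words representing $e$ form an additive
semigroup. Let $\delta$ be their greatest common divisor. Every large
multiple of $\delta$ is such a length.
Two words representing the same element have congruent lengths modulo
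$\delta$, as one sees by appending a word for the inverse.
Length therefore defines a homomorphism $G\to\Z/\delta\Z$, which is trivial
on $F'$. Thus each element of $F'$ is represented by words of all large
lengths divisible by $\delta$.
\end{proof}

\medskip
\noindent\textbf{Cones that the walk never splits.}
Call a cone \emph{fine} for $\sigma$ if $X_i^{-1}$ is linear on it for every
$i\in\{0,\dots,n\}$. Subcones of fine cones are fine, and so are all
sufficiently deep cones. Hence the maximal fine cones form a finite
partition $Q(\sigma)$ of $\{0,1\}^{\mathbb N}$.

\begin{lemma}\label{lem:fine}
There is $\gamma>0$ such that the event $|Q(\sigma)|\le\gamma n$ is
negligible.
\end{lemma}

\begin{proof}
Let $\mathcal P_m$ be the set of partitions of $\{0,1\}^{\mathbb N}$ into
$m$ cones. Then $|\mathcal P_m|\le4^m$.
For $g\in V$, define a contraction $U_g$ on $\ell^2(\mathcal P_m)$ as
follows. If $g$ is linear on every cone of $P$, put
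$U_g\delta_P=\delta_{gP}$. Otherwise put $U_g\delta_P=0$.
These matrices have nonnegative entries, and $U_gU_h\le U_{gh}$ entrywise.

Fix $P_0\in\mathcal P_m$, and let $Y$ be the set of elements of $F$ that are
linear on every cone of $P_0$. The map $g\mapsto gP_0$ is a bijection from
$Y$ to $\mathcal P_m$. For $a\in F$, it identifies $U_a$ with the
compression of $\lambda(a)$ to $\ell^2(Y)$. By \eqref{eq:N},
\[
\Bigl\|\sum_{a\in E}u(a)U_{a^{-1}}\Bigr\|\le\|\lambda(u)\|\le N_F(u)<1.
\]

Put $K=\sum_s\mu(s)U_{s^{-1}}$. By Lemma~\ref{lem:period}, there are
$k_0\ge1$ and $c\in(0,1)$ with $\mu^{k_0}\ge cu$.
Since $0\le K^{k_0}\le\sum_g\mu^{k_0}(g)U_{g^{-1}}$ entrywise,
\[
\|K^{k_0}\|\le\tau:=cN_F(u)+1-c<1.
\]
The number $\tau$ does not depend on $m$.

For $P\in\mathcal P_m$, the probability that every cone of $P$ is fine is
\[
\sum_{P'\in\mathcal P_m}\langle K^n\delta_P,\delta_{P'}\rangle
\le2^m\tau^{\lfloor n/k_0\rfloor}.
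\]
Summing over $P$ and $m$ gives
$\Prob(|Q(\sigma)|\le\gamma n)\le
\tau^{\lfloor n/k_0\rfloor}\sum_{m\le\gamma n}8^m$.
Choose $\gamma>0$ with $8^\gamma\tau^{1/k_0}<1$.
\end{proof}

\begin{lemma}\label{lem:sites}
There are an integer $d\ge1$ and a number $\beta>0$ with the following
property. Outside a negligible event, there are at least $2\beta n$ indices
$i\in\{0,\dots,n-1\}$, and words $w_i\in\{0,1\}^d$, such that the sets
$X_i[w_i]$ lie in distinct members of $Q(\sigma)$.
\end{lemma}

\begin{proof}
Put $L_d(s)=L(s)$ if $L(s)>d$, and $L_d(s)=0$ otherwise.
By \eqref{eq:moment} and dominated convergence, we can choose $d\ge1$ with
\[
\sum_s\mu(s)\exp(\varepsilon L_d(s))\le\exp(\varepsilon\gamma/8).
\]
By Markov's inequality, the event $\sum_iL_d(s_i)\ge\gamma n/4$ has
probability at most $\exp(-\varepsilon\gamma n/8)$.
Assume that this event does not occur, and that $|Q(\sigma)|>\gamma n\ge1$.

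The parent of a member of $Q(\sigma)$ is not fine. Assign the member to the
least index $i$ such that $X_{i+1}^{-1}$ is not linear on its parent.
Then $X_i^{-1}$ maps this parent linearly onto a cone on which
$s_{i+1}^{-1}$ is not linear. Hence at most $2L(s_{i+1})$ members are
assigned to $i$.

Fewer than $\gamma n/2$ members are assigned to indices with $L(s_{i+1})>d$.
Thus at least $\gamma n/(4d)$ indices with $L(s_{i+1})\le d$ receive a
member. For each of these indices, choose one member $J$ assigned to it.

The cones on which $s_{i+1}^{-1}$ is not linear are closed under taking
parents. There are at most $d$ of them, so all have depth less than $d$.
It follows that $X_i^{-1}J$ is a cone of depth at most $d$.
Choose a cone $[w_i]$ of depth $d$ inside it, and put $\beta=\gamma/(8d)$.
\end{proof}

\medskip
\noindent\textbf{Choosing the patterns.}
We now fix words, called \emph{patterns}, that represent the elements $a_w$.
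An \emph{occurrence} is a block of consecutive letters of $\sigma$ that
forms a pattern.

\begin{lemma}\label{lem:patterns}
There are $k\ge1$ and words $z_{w,a}\in S^k$, for $w\in\{0,1\}^d$ and
$a\in E$, with the following properties.
\begin{enumerate}
\item The word $z_{w,a}$ represents $a_w$.
\item No nonempty proper suffix of a pattern is a prefix of a pattern.
\item The event that occurrences cover at least $\beta n$ letters of
$\sigma$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:period}, the elements $a_w$ are represented by words
$v_{w,a}$ of a common length $k_1$.

Choose two distinct letters of $S$, and call one of them $\alpha$.
Some word containing both letters represents $e$.
After a cyclic permutation, it has the form $\alpha^jy$, where $j\ge1$ and
the nonempty word $y$ neither begins nor ends with $\alpha$.
For a large integer $M$, put
\[
z_{w,a}=\alpha^{jM}\,y^M\,v_{w,a}\,\alpha^jy.
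\]
These words have a common length $k$ and satisfy (1).

Suppose $jM>|y|+k_1+j$. Then the initial block is the only string of $jM$
consecutive letters $\alpha$ in a pattern. A nonempty prefix of a pattern
either ends with $\alpha$ or begins with $\alpha^{jM}$.
No proper suffix has either property. This proves (2).

By (2), distinct occurrences do not overlap.
Put $R=2^d|E|$, $q=\max_s\mu(s)<1$ and $t=\lceil\beta n/k\rceil$.
The event in (3) requires at least $t$ occurrences, so its probability is at
most
\[
\binom nt(Rq^k)^t\le(3kRq^k/\beta)^t.
\]
If $M$, and hence $k$, is large enough, this is at most $2^{-t}$.
\end{proof}

The elements $a_w$, for $w\in\{0,1\}^d$ and $a\in E$, are distinct because
$e\notin E$. Hence the patterns are distinct.
Property (2) has two further consequences. Replacing one occurrence by
another pattern leaves all other occurrences unchanged and creates no new
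ones. Inserting patterns at positions that are not inside an occurrence
adds exactly the inserted occurrences.

\medskip
\noindent\textbf{Resampling isolated occurrences.}
Suppose that $s_{i+1}\cdots s_{i+k}=z_{w,a}$. We call $a$ the \emph{value}
of this occurrence, and $X_i[w]$ its \emph{region}.
An occurrence with region $J$ is \emph{isolated} if the region of every
other occurrence is either disjoint from $J$ or strictly contains $J$.
The regions of isolated occurrences are pairwise disjoint.
Let $I(\sigma)$ be the number of isolated occurrences in $\sigma$.

For $w\in\{0,1\}^d$, let $\nu_w$ be the probability measure on $E$ with
$\nu_w(a)$ proportional to $\Prob(z_{w,a})$.
By Proposition~\ref{prop:gap},
\[
\theta:=\max_wN_F(\nu_w)<1.
\]

\begin{lemma}\label{lem:resample}
We have $N_G(\mu^n)\le\sum_{\sigma\in S^n}\Prob(\sigma)\,\theta^{I(\sigma)}$.
\end{lemma}

\begin{proof}
Change the value of an isolated occurrence with region $J$, keeping $w$
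fixed. Every $X_i$ from the end of that occurrence onward is multiplied on
the left by one element supported in $J$. This element preserves every set
that contains $J$ or is disjoint from $J$. Thus no region changes, and the
same occurrences remain isolated.

These changes therefore partition $S^n$ into classes. A class with $t$
isolated occurrences is parametrized by their values
$(a_1,\dots,a_t)\in E^t$. Let $w_1,\dots,w_t$ be the corresponding binary
words and $J_1,\dots,J_t$ the regions, in order of appearance.
Conditioned on the class, the values are independent and $a_l$ has law
$\nu_{w_l}$.

Delete the isolated occurrences. Let $g$ be the product of all remaining
letters, and let $g_l$ be the product of the remaining letters that precede
the $l$th isolated occurrence. These elements depend only on the class.
We have
\[
X_n=h_1\cdots h_t\,g,\qquad h_l=g_l\,(a_l)_{w_l}\,g_l^{-1},
\]
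and $J_l=h_1\cdots h_{l-1}g_l[w_l]$.

We claim that $g_l[w_l]=J_l$. If this holds for all smaller indices, then
$h_1,\dots,h_{l-1}$ are supported in $J_1\cup\dots\cup J_{l-1}$.
They fix $J_l$ pointwise, and the claim follows.

Thus the groups $H_l=\{g_l\,a_{w_l}\,g_l^{-1}:a\in F\}$ are copies of $F$
with disjoint supports. They commute with one another.
By Proposition~\ref{prop:product} and \eqref{eq:N}, the conditional law of
$X_n$ has seminorm at most $\theta^t$. Average over the classes.
\end{proof}

\medskip
\noindent\textbf{Counting isolated occurrences.}
Put $\kappa=\min_{w,a}\Prob(z_{w,a})$ and $r=\lfloor\kappa\beta n/8\rfloor$.

\begin{lemma}\label{lem:count}
The event $I(\sigma)\le r$ is negligible.
\end{lemma}

\begin{proof}
We first compare fine cones with regions. Let $J$ be fine, and let
$X_i[w]$ be the region of an occurrence with value $a$.
Write $X_i^{-1}J=[v]$, and suppose that $[w]\subseteq[v]$.
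Both $X_i^{-1}$ and $X_{i+k}^{-1}=a_w^{-1}X_i^{-1}$ are linear on $J$, so
$a_w^{-1}$ is linear on $[v]$. It also preserves $[v]$, so it is the
identity there. This contradicts $a\ne e$.
Since two cones are nested or disjoint, we conclude that
\begin{equation}\label{eq:regions}
\text{every region is disjoint from $J$ or strictly contains $J$.}
\end{equation}

Let $\mathcal B$ be the set of words $\sigma\in S^n$ with $I(\sigma)\le r$
that avoid the negligible events of Lemmas~\ref{lem:sites} and
\ref{lem:patterns}. It suffices to show that
$\Prob(\mathcal B)\le2^{-r}$.

Let $\sigma\in\mathcal B$. Among the indices $i$ given by
Lemma~\ref{lem:sites}, discard those for which $s_i$ and $s_{i+1}$ belong to
the same occurrence. At least $\beta n$ indices remain.
Fix $\lceil\beta n\rceil$ of them, with their words $w_i$, and fix $a\in E$.
For a set $Z$ of $r$ of these indices, form $\sigma^Z\in S^{n+rk}$ by
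inserting $z_{w_i,a}$ after the first $i$ letters of $\sigma$, for each
$i\in Z$. Then
\[
\Prob(\sigma^Z)\ge\kappa^r\,\Prob(\sigma).
\]

The insertions multiply later prefix products on the left by products of
the elements $X_ia_{w_i}X_i^{-1}$, $i\in Z$, where $X_i$ refers to $\sigma$.
These elements are supported in the sets $X_i[w_i]$, which lie in distinct
members of $Q(\sigma)$.
By \eqref{eq:regions}, the old occurrences keep their regions.
The new occurrences have regions $X_i[w_i]$ and are all isolated.
An old occurrence that was not isolated is still not isolated.
Hence $I(\sigma^Z)\le2r$.

The pair $(\sigma,Z)$ is determined by $\sigma^Z$ together with the set of
inserted occurrences, which is a subset of the isolated ones.
Thus each word of length $n+rk$ arises from at most $4^r$ pairs.
The probabilities of these words sum to at most $1$, so
\[
\Prob(\mathcal B)\binom{\lceil\beta n\rceil}{r}\kappa^r\le4^r.
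\]
The binomial coefficient is at least $(\beta n/r)^r\ge(8/\kappa)^r$.
Therefore $\Prob(\mathcal B)\le2^{-r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
By Lemma~\ref{lem:resample},
\[
N_G(\mu^n)\le\theta^r+\Prob(I(\sigma)\le r).
\]
The first term decays exponentially because $r$ grows linearly in $n$.
The second does so by Lemma~\ref{lem:count}.
Enlarging $C_0$ covers the small values of $n$.
\end{proof}

\medskip
\noindent\textbf{Measures without the moment condition.}
Suppose only that the support of $\mu$ generates $G$ as a semigroup.
Given $t\ge1$, choose disjoint cones $[w_1],\dots,[w_t]$, and let $\nu$ be
the law of $(a_1)_{w_1}\cdots(a_t)_{w_t}$ for independent uniform
$a_l\in E$. Then $N_G(\nu)\le N_F(u)^t$ by
Proposition~\ref{prop:product}.

Lemma~\ref{lem:period} does not use \eqref{eq:moment}, so
$\mu^k=c\nu+(1-c)\mu'$ for some $k\ge1$, some $c\in(0,1)$ and some
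probability measure $\mu'$.
Expand $\mu^n$ according to the first block of $k$ steps drawn from $\nu$.
By \eqref{eq:N}, convolution with a probability measure on either side does
not increase $N_G$. Hence
\[
N_G(\mu^n)\le N_F(u)^t+(1-c)^{\lfloor n/k\rfloor}.
\]
Letting $n\to\infty$ and then $t\to\infty$ gives $N_G(\mu^n)\to0$.
The proof of Theorem~\ref{thm:main} now yields its inequality with
$N_G(\mu^n)^{1/2}$ in place of $C\rho^n$.

\begin{thebibliography}{99}

\bibitem{BO}
N.~P. Brown and N.~Ozawa,
\emph{$C^*$-algebras and finite-dimensional approximations},
Graduate Studies in Mathematics \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{CFP}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{CH}
M.~Cowling and U.~Haagerup,
\emph{Completely bounded multipliers of the Fourier algebra of a simple Lie
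group of real rank one},
Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{Fa}
D.~S. Farley,
\emph{Proper isometric actions of Thompson's groups on Hilbert space},
Int. Math. Res. Not. (2003), no.~45, 2409--2414.

\bibitem{Fu}
K.~Fujiwara,
\emph{Thompson's group $F$ is not weakly amenable},
arXiv:2610.27932, 2026.

\bibitem{Ha}
U.~Haagerup,
\emph{Group $C^*$-algebras without the completely bounded approximation
property},
J. Lie Theory \textbf{26} (2016), 861--887.

\bibitem{JW}
B.~Jiang and W.~Wu,
\emph{Thompson's group factor and the von Neumann--Day problem},
arXiv:2612.20580, 2026.

\bibitem{Ke1}
H.~Kesten,
\emph{Full Banach mean values on countable groups},
Math. Scand. \textbf{7} (1959), 146--156.

\bibitem{Ke2}
H.~Kesten,
\emph{On the number of self-avoiding walks},
J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{KL}
S.-H. Kim and Y.~Lodha,
\emph{A note on the proof of nonamenability of $F$},
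arXiv:2610.18360, 2026.

\bibitem{OpenAI}
OpenAI,
\emph{Thompson's group $F$ is nonamenable},
OpenAI Math Release preprint, 23 September 2026.

\bibitem{Oz}
N.~Ozawa,
\emph{Examples of groups which are not weakly amenable},
Kyoto J. Math. \textbf{52} (2012), 333--344.

\bibitem{OP}
N.~Ozawa and S.~Popa,
\emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan
subalgebra},
Ann. of Math. (2) \textbf{172} (2010), 713--749.

\bibitem{Mult}
\emph{Fourier multipliers and amenability of discrete groups},
preprint, arXiv:2612.32346, 2026.

\bibitem{SL}
\emph{The reduced group $C^*$-algebra of $\mathrm{SL}_3(\mathbb Z)$ does not
have the approximation property},
preprint, arXiv:2612.26699, 2026.

\end{thebibliography}
\end{document}
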